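\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\vr}{\varrho}
\newcommand{\om}{\omega}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vx}{\vc{x}}
\newcommand{\vm}{\vc{m}}
\newcommand{\vq}{\vc{q}}
\newcommand{\vh}{\vc{h}}
\newcommand{\vb}{\vc{b}}
\newcommand{\vE}{\vc{E}}
\newcommand{\vS}{\vc{S}}
\newcommand{\vJ}{\vc{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ext}{{\rm ext}}
\newcommand{\divx}{{\rm div}_\vx}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\diag}{diag}
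\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{Universality of admissible weak solutions to the Riemann problem for the full Euler system in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} The planar Riemann problem for a two-dimensional ideal gas is known to have infinitely many admissible weak solutions if its 1D self-similar solution contains a shock and $c_v>\frac12$. We show that locally the data do not constrain the solution at all. For every $c_v>0$ and all non-constant Riemann data, any bounded admissible weak solution of the Euler system with density and pressure bounded away from zero is reproduced exactly, on any compact subset of $\{t>0\}$ and even on any cone $\{|\vx|<Lt\}$, by infinitely many admissible weak solutions of the Riemann problem. If all renormalized entropy inequalities are imposed and the data generate a shock or a vortex sheet without vacuum, then exactly one obstruction appears, namely the minimum entropy principle.

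\tableofcontents

\section{Introduction}

We study the full compressible Euler system
\begin{equation}\label{eq:euler}
\begin{split}
\partial_t\vr+\divx(\vr\vv)&=0,\\
\partial_t(\vr\vv)+\divx(\vr\vv\otimes\vv)+\nabla_\vx p&=0,\\
\partial_t\Big(\frac12\vr|\vv|^2+c_vp\Big)+\divx\Big[\Big(\frac12\vr|\vv|^2+(c_v+1)p\Big)\vv\Big]&=0
\end{split}
\end{equation}
for an ideal gas with specific heat $c_v>0$. The state $U=(\vr,\vv,p)\in\R^+\times\R^2\times\R^+$, which consists of density, velocity and pressure, depends on $t$ and $\vx=(x_1,x_2)\in\R^2$. Temperature and entropy are
\[
\vartheta=\frac p\vr,\qquad s=s(\vr,p)=\log\frac{p^{c_v}}{\vr^{c_v+1}}.
\]
Two entropy conditions are in common use. A weak solution is \emph{admissible} if
\begin{equation}\label{eq:entropy}
\partial_t(\vr s)+\divx(\vr s\vv)\ge0,
\end{equation}
and we call it \emph{strongly admissible} if it satisfies all the renormalized inequalities
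\begin{equation}\label{eq:renorm}
\partial_t\big(\vr Z(s)\big)+\divx\big(\vr Z(s)\vv\big)\ge0,\qquad Z\in C^1(\R),\ Z'\ge0.
\end{equation}
The initial data are Riemann data
\begin{equation}\label{eq:Riemann}
U(0,\vx)=\begin{cases}U_-=(\vr_-,\vv_-,p_-)&\text{if }x_2<0,\\ U_+=(\vr_+,\vv_+,p_+)&\text{if }x_2>0,\end{cases}
\end{equation}
with arbitrary constant states $U_\pm$. We write $s_\pm=s(\vr_\pm,p_\pm)$.

The convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLSz1,DLSz2} was applied to the isentropic Riemann problem by Chiodaroli, De Lellis and Kreml \cite{CDK}, and non-uniqueness for data generating a shock followed in \cite{CK,MK}. For the system \eqref{eq:euler}, Al Baba, Klingenberg, Kreml, M\'acha and Markfelder \cite{AKKMM} found infinitely many admissible weak solutions when $c_v>\frac12$ and the 1D solution contains two shocks. Klingenberg, Kreml, M\'acha and Markfelder \cite{KKMM} showed that one shock is enough, again for $c_v>\frac12$. Certain vortex sheets of the barotropic system were treated by Krupa and Sz\'ekelyhidi \cite{KS} and by Horimoto \cite{Hor}. Uniqueness results for rarefaction waves go back to Chen and Chen \cite{Chen}. Feireisl, Kreml and Vasseur \cite{FKV} proved that these waves are unique among $x_1$-periodic solutions of \eqref{eq:euler} which satisfy \eqref{eq:renorm}.

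These results say little about which flows a given Riemann problem can produce. The wild parts of the solutions in \cite{AKKMM,KKMM} have density and pressure that are constant in sectors and tied to the data by jump conditions. Chiodaroli, Feireisl, Kreml and Markfelder \cite{CFKM} gave an example in which such solutions produce more entropy than the 1D solution. They also prescribed the total entropy as a function of time, and Abbatiello and Feireisl \cite{AF} prescribed the terminal entropy profile, but in both cases the initial velocity is an outcome of the construction. For the incompressible equations there are theorems which extend a given \emph{smooth} flow to a weak solution, due to Isett \cite{Isett} in time and to Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPP} in space and time.

We prove an extension theorem for \eqref{eq:euler} in which the given flow is only a bounded weak solution, the extension satisfies the local entropy condition, and the initial data are fixed in advance. In the admissible class every non-constant Riemann problem contains every local flow (Theorem \ref{t:A}). In the strongly admissible class a Riemann problem with a shock or a vortex sheet contains exactly those flows which respect Tadmor's minimum entropy principle \cite{Tad} (Theorem \ref{t:B}). The mechanism is that a turbulent layer can carry an arbitrarily large energy flux. Since the initial interface is infinitely long, even a very thin layer along it can deliver any amount of energy to a neighbourhood of one point.

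Section \ref{s:1D} collects facts on the 1D solution and Section \ref{s:main} states the results. In Section \ref{s:ci} we define subsolutions and turn them into solutions. Section \ref{s:glue} contains the main step, which inserts one subsolution into another. Subsolutions with Riemann data are built in Section \ref{s:planar}, and the proofs are completed in Section \ref{s:proof}.

\section{The 1D Riemann solution}\label{s:1D}

The classical solution of \eqref{eq:euler}, \eqref{eq:Riemann} depends only on $y=x_2/t$. We call it the \emph{1D Riemann solution}. Let $\tau=1/\vr$. For $\pi>0$ denote by $\tau_l(\pi)$, $v_l(\pi)$ the values of $\tau$, $v_2$ in the state with pressure $\pi$ which is joined to $U_-$ by a 1-shock or a 1-rarefaction. Define $\tau_r(\pi)$, $v_r(\pi)$ in the same way from $U_+$ and 3-waves. The following is standard, see \cite[Chapter 18]{Smo}.

\begin{propo}\label{p:1D}
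The functions $\tau_l,\tau_r,v_l,v_r$ are continuous and $v_r-v_l$ is strictly increasing. The speeds in the 1-wave stay below $v_l(\pi)$ and those in the 3-wave stay above $v_r(\pi)$, with a gap that is locally uniform in $\pi$.
\begin{itemize}
\item If $v_r-v_l$ has a zero $p_M>0$, the 1D Riemann solution has no vacuum. It consists of constant states on open sectors, separated by a 1-wave, a contact discontinuity and a 3-wave, some of which may be absent. The middle pressure is $p_M$, and $v_1$ jumps only at the contact discontinuity.
\item Otherwise it consists of two rarefaction waves separated by vacuum, possibly on a single ray. In each of them $\sqrt\vartheta$ is an affine function of $y$ which vanishes at the vacuum.
\end{itemize}
The entropy increases strictly when the gas crosses a shock. In a rarefaction wave the entropy is constant and the temperature is strictly monotone.
\end{propo}

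In the first case we speak of a \emph{vortex sheet} if $v_{-,1}\ne v_{+,1}$.

\section{Main results}\label{s:main}

\begin{definition}
A weak solution on an open set $Q\subset\R\times\R^2$ is a measurable function $U$ with values in a compact subset of $\R^+\times\R^2\times\R^+$ which satisfies \eqref{eq:euler} in $\mathcal D'(Q)$. It is admissible, resp.\ strongly admissible, if \eqref{eq:entropy}, resp.\ \eqref{eq:renorm}, holds in $\mathcal D'(Q)$. For a solution of the Riemann problem we take $Q=(0,\infty)\times\R^2$ and require these relations for test functions in $C_c^\infty([0,\infty)\times\R^2)$, with the initial terms given by \eqref{eq:Riemann}.
\end{definition}

Fix $0\le t_0<t_1\le\infty$ and put, for $L>0$,
\[
G_L=\big\{(t,\vx):\ |\vx|<L\min\{t-t_0,\,t_1-t\}\big\}.
\]
Every compact subset of $(t_0,t_1)\times\R^2$ lies in some $G_L$. For $t_0=0$ and $t_1=\infty$ the set $G_L$ is the cone $\Gamma_L=\{|\vx|<Lt\}$.

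\begin{theorem}\label{t:A}
Let $c_v>0$ and $U_-\neq U_+$. Let $D$ be $\R^2$ or an open disc, and let $\wh U$ be any admissible weak solution on $Q=(t_0,t_1)\times D$. Then for every $L>0$ the Riemann problem \eqref{eq:euler}, \eqref{eq:Riemann} has infinitely many admissible weak solutions $U$ with
\[
U=\wh U\quad\text{a.e. in }Q\cap G_L.
\]
\end{theorem}

\begin{theorem}\label{t:B}
Let $c_v>0$. Assume that the 1D Riemann solution has no vacuum and contains a shock or a vortex sheet. For a strongly admissible weak solution $\wh U=(\wh\vr,\wh\vv,\wh p)$ on $(t_0,t_1)\times\R^2$ the following are equivalent.
\begin{itemize}
\item[(i)] $s(\wh\vr,\wh p)\ge\min\{s_-,s_+\}$ almost everywhere.
\item[(ii)] For every $L>0$ the Riemann problem has a strongly admissible weak solution with $U=\wh U$ a.e.\ in $G_L$.
\item[(iii)] For every $L>0$ it has infinitely many such solutions.
\end{itemize}
\end{theorem}

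\begin{coro}\label{c:reach}
Let the data be as in Theorem \ref{t:B}. Let $U_*(\vx)$ be a smooth state, constant outside a compact set, with entropy at least $\min\{s_-,s_+\}$. For any $t_*>0$ and any disc $D$ there are infinitely many strongly admissible solutions of the Riemann problem which are smooth near $\{t_*\}\times D$ and satisfy $U(t_*,\cdot)=U_*$ on $D$.
\end{coro}

\begin{remark}
Each of the two theorems implies the non-uniqueness proved in \cite{AKKMM,KKMM}, without the restriction $c_v>\frac12$, although our solutions are not fan solutions. Theorem \ref{t:A} includes rarefaction data. This does not conflict with \cite{FKV}, where \eqref{eq:renorm} is assumed and is used to obtain the minimum entropy principle. We make no claim about flows $\wh U$ which approach vacuum, nor about strongly admissible solutions for data not covered by Theorem \ref{t:B}.
\end{remark}

\begin{remark}
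The hypothesis $U_-\ne U_+$ is necessary, and the cones $\Gamma_L$ cannot be replaced by the wedges $\{|x_2|<Lt\}$. Indeed, let $\eta\ge0$ be the relative entropy with respect to $U_-$ and let $\vc f$ be its flux, see \cite[Chapter 5]{Daf}. An admissible solution satisfies $\partial_t\eta+\divx\vc f\le0$ and $|\vc f|\le C\eta$. For constant data, testing with $e^{-|\vx|-Ct}$ gives $\eta=0$. For general data, suppose that $U$ equals a constant $\wh U\ne U_-$ on the wedge. Testing with $\one_{\{x_2<0\}}e^{-(|\vx|+Ct)/N}$, dividing by $2N$ and letting $N\to\infty$ gives $L\,\eta(\wh U)\le|\vc f(\wh U)|$, which fails for large $L$.
\end{remark}

\section{Existence of infinitely many admissible weak solutions}\label{s:ci}

Let $X=(t,\vx)$ and let $\nabla$, $\Div$ denote the gradient and the divergence in $X$. As in \cite{Serre} we collect mass and momentum in a symmetric $3\times3$ tensor. Our unknown is $A=(\T,\vE,\vS)$, where
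\[
\T=\begin{pmatrix}\vr&\vm^T\\ \vm&\M\end{pmatrix}=\T^T,\qquad \vE=(E,\vq)\in\R^3,\qquad\vS=(S,\vh)\in\R^3 .
\]
We put $\vJ=(\vr,\vm)$, $k(\T)=\frac12\tr\M$, $\id_t=\diag(1,0,0)$ and $\id_\vx=\diag(0,1,1)$. A state $U$ defines the point $A[U]$ with
\[
\T=\vr(1,\vv)\otimes(1,\vv)+p\,\id_\vx,\quad E=k(\T)+(c_v-1)p,\quad\vq=(E+p)\vv,\quad\vS=s(\vr,p)\vJ .
\]
Then \eqref{eq:euler}, \eqref{eq:entropy} read $\Div\T=0$, $\Div\vE=0$, $\Div\vS\ge0$. Note that $\T>p\,\id_\vx$ holds if and only if $\vr>0$ and $\M-\vm\otimes\vm/\vr>p\,\id$. Let $P(\vr,\sigma)=e^{\sigma/c_v}\vr^{1+1/c_v}$ be the pressure at density $\vr$ and entropy $\sigma$.

\begin{definition}\label{d:relaxed}
A relaxed set is an open subset $\cU$ of an affine space $\cA$ of one of the following two types.
\begin{itemize}
\item[I.] For some $p>0$,
\[
\cA=\{E=k(\T)+(c_v-1)p\},\qquad\cU=\{A\in\cA:\ \T>p\,\id_\vx,\ S<\vr\,s(\vr,p)\}.
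\]
\item[II.] For some $\sigma\in\R$ and $0<\vr_a<\vr_b$, let $p_a=P(\vr_a,\sigma)$, $p_b=P(\vr_b,\sigma)$, and let $\ell$ be the affine function with $\ell(\vr_a)=p_a$, $\ell(\vr_b)=p_b$. Then
\[
\cA=\{E=k(\T)+(c_v-1)\ell(\vr),\ \vS=\sigma\vJ\},\qquad\cU=\{A\in\cA:\ \vr_a<\vr<\vr_b,\ \T>p_b\id_\vx\}.
\]
\end{itemize}
\end{definition}

No relaxed set contains a point $A[U]$. The energy flux $\vq$ is unrestricted in both types, and so is the entropy flux $\vh$ in type I.

\begin{definition}\label{d:sub}
Let $I$ be an open interval. A subsolution on $I\times\R^2$ is a bounded field $A$ with $\Div\T=0$ and $\Div\vE=0$, together with finitely many disjoint open sets $\Omega_i$, called mixing zones, such that
\begin{itemize}
\item on $\Omega_i$ the field $A$ is continuous with values in a compact subset of a relaxed set $\cU_i$;
\item a.e.\ outside the mixing zones $A=A[U]$, with $U$ in a compact subset of $\R^+\times\R^2\times\R^+$.
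\end{itemize}
It is admissible if $\Div\vS\ge0$. It is strongly admissible if all $\cU_i$ are of type II and its entropy $s:=S/\vr$ satisfies $\Div(Z(s)\vJ)\ge0$ for all $Z$ as in \eqref{eq:renorm}.
\end{definition}

\subsection{Sufficient condition for non-uniqueness}

\begin{theorem}\label{t:ci}
Let $A$ be a (strongly) admissible subsolution with a non-empty mixing zone. Then there are infinitely many (strongly) admissible weak solutions $U$ on $I\times\R^2$ such that $A[U]=A$ a.e.\ outside the mixing zones.
\end{theorem}

The proof follows the Baire category scheme of \cite{DLSz1}. Convex integration with finitely many states was used for gases by Luo, Xie and Xin \cite{LXX}, and the energy flux was treated as an independent unknown by Gebhard and Kolumb\'an \cite{GK} and by Markfelder \cite{Mar}. We also need the density and the entropy flux to oscillate, so we give all details.

Fix $\cA$ and $\cU$. Let $\mathcal L$ be the linear space parallel to $\cA$. On $\mathcal L$ we have $E=l(\T)$ with a linear function $l$. Let $\Lambda$ be the set of $(\T,\vE,\vS)\in\mathcal L$ such that $\T n=0$ and $\vE\cdot n=\vS\cdot n=0$ for some $n=(n_0,\nu)\in\R\times\R^2$ with $|\nu|=1$.

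\begin{lemma}\label{l:wave}
Let $B\in\Lambda$ and $\psi\in C_c^\infty(\R^3)$. There are smooth divergence-free fields $B_N$ with values in $\mathcal L$, supported in $\operatorname{supp}\psi$, such that $B_N=\psi\sin(Nn\cdot X)B+O(1/N)$ uniformly.
\end{lemma}

\begin{proof}
Let $B=(\T,\vE,\vS)$ and $\psi_N=\psi\cos(Nn\cdot X)$. Write $\T=\sum_{i=1}^2\lambda_i(n\times b_i)\otimes(n\times b_i)$. The vector-valued operators $\vc d_if=\nabla f\times b_i$ satisfy $\Div\vc d_i=0$. Put $\Y_N=N^{-3}\sum_i\lambda_i(\vc d_i\otimes\vc d_i)\psi_N$, $\partial_\nu=\nu\cdot\nabla_\vx$ and
\[
\T_N=\partial_\nu\Y_N,\qquad\vE_N=\Big(\partial_\nu l(\Y_N),\ -\nu\,\partial_tl(\Y_N)-N^{-1}(\vq\cdot\nu^\perp)\nabla_\vx^\perp\psi_N\Big).
\]
In type II let $\vS_N=\sigma\vJ_N$. In type I write $\vS=n\times b$ and let $\vS_N=-N^{-1}\nabla\psi_N\times b$. These fields are divergence-free, and they have the stated leading term because $\vq\cdot\nu=-n_0l(\T)$.
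\end{proof}

\begin{lemma}\label{l:poly}
Let $\mathcal K\subset\cU$ be compact and non-empty. There are a finite set $K\subset\cA$ of points of the form $A[U]$ and compact convex polytopes $P_1,P_2\subset\cA$ such that $V=\inter P_1\cup\inter P_2$ contains $\mathcal K$ and has the following property. For $i=1,2$ and $A_0\in P_i\setminus K$ there are a neighbourhood $O$ of $A_0$ and $B\in\Lambda\setminus\{0\}$ with
\begin{equation}\label{eq:pert}
(O\cap\inter P_i)+[-B,B]\subset V.
\end{equation}
\end{lemma}

\begin{proof}
Let $G(\vr,\vv,\pi)$ be the point of $\cA$ with $\T=\vr(1,\vv)\otimes(1,\vv)+\pi\id_\vx$, $\vq=(E+\pi)\vv$ and, in type I, $\vS=s(\vr,p)\vJ$. Choosing $\nu\perp\vv-\vv'$ and $n_0=-\vv\cdot\nu$ we see that
\begin{equation}\label{eq:conn}
G(\vr,\vv,\pi)-G(\vr',\vv',\pi)\in\Lambda .
\end{equation}
We use three elementary facts.
\begin{itemize}
\item[(a)] If all edges of $P_i$ have directions in $\Lambda$, then \eqref{eq:pert} holds at every $A_0\in P_i$ which is not a vertex. Indeed, take $B$ short and parallel to an edge of the smallest face containing $A_0$.
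\item[(b)] Let $\mathcal G$ be a subset of a finite-dimensional affine space. If every affine function which is non-negative on $\mathcal G$ is non-negative on a given open set, then this open set lies in $\inter\conv\mathcal G$. Each of its compact subsets then lies in the interior of the convex hull of finitely many points of $\mathcal G$.
\item[(c)] A tensor $\T>\pi\id_\vx$ with density $\vr$ is the average of the tensors of $G(\vr,\vv,\pi)$ with respect to a Gaussian measure in $\vv$.
\end{itemize}

\emph{Type I.} Suppose that $F=F_0(\T)+\vc d\cdot\vq+\alpha S+\vb\cdot\vh$, with $F_0$ affine, is non-negative at all points $G(\vr,\vv,p)$. The only term cubic in $\vv$ comes from $\vq$, so $\vc d=0$. Since $s(\vr,p)\to-\infty$ as $\vr\to\infty$, we get $\alpha+\vb\cdot\vv\le0$ for all $\vv$. Thus $\vb=0$ and $\alpha\le0$, and (c) gives $F\ge0$ on $\cU$. By (b) there is a finite set $K$ of points $G(\vr,\vv,p)=A[(\vr,\vv,p)]$ with $\mathcal K\subset\inter\conv K$. Take $P_1=P_2=\conv K$ and use \eqref{eq:conn} and (a).

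\emph{Type II.} For $j\in\{a,b\}$ let $\mathcal F_j(\pi)=\{A\in\cA:\vr=\vr_j,\ \T>\pi\id_\vx\}$. An affine function on the hyperplane $\{\vr=\vr_j\}$ which is non-negative at all $G(\vr_j,\vv,\pi)$ is again independent of $\vq$, and so it is non-negative on $\mathcal F_j(\pi)$ by (c). Hence (b) applies to $\mathcal F_j(\pi)$ within this hyperplane.

Every point of $\cU$ is a convex combination of a point of $\mathcal F_a(p_b)$ and a point of $\mathcal F_b(p_b)$: vary $\vr$ while keeping $\vm/\vr$, $\M-\vm\otimes\vm/\vr$ and $\vq$ fixed. So there are finite sets $K_a'$ of points $G(\vr_a,\vv,p_b)$ and $K_b$ of points $G(\vr_b,\vv,p_b)$ with $\mathcal K\subset\inter\conv(K_a'\cup K_b)$. Since $p_b>p_a$, we have $K_a'\subset\mathcal F_a(p_a)$. Thus $K_a'$ lies in the relative interior of $\conv K_a$ for a finite set $K_a$ of points $G(\vr_a,\vv,p_a)$.

Let $B_0\in\mathcal L$ be given by
\[
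\T=(\vr_b-\vr_a)(1,N,0)\otimes(1,N,0)+N^2\diag(0,0,1),\qquad\vE=l(\T)(1,N,0).
\]
Then $B_0\in\Lambda$, with $n=(-N,1,0)$. At each point of $K_a+B_0$ the matrix $N^{-2}(\M-\vm\otimes\vm/\vr)$ tends to $\diag(\vr_a(\vr_b-\vr_a)/\vr_b,1)$ as $N\to\infty$. So $K_a+B_0\subset\mathcal F_b(p_b)$ for a large $N$. We enlarge $K_b$ so that $K_a+B_0$ lies in the relative interior of $\conv K_b$, and set
\[
K=K_a\cup K_b,\qquad P_1=\conv(K_a'\cup K_b),\qquad P_2=\conv K_a+[0,1]B_0 .
\]
The points of $K$ have the form $A[U]$, and all edges of $P_1$ and $P_2$ have directions in $\Lambda$. By (a) it remains to consider $A_0\in K_a'$ and $A_0\in K_a+B_0$. Near such a point $V$ coincides with the half-space $\{\vr>\vr_a\}$, resp.\ $\{\vr<\vr_b\}$. We may therefore take $B$ short and parallel to an edge of $\conv K_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ci}]
Let $\Omega$ be a non-empty mixing zone and apply Lemma \ref{l:poly} to the closure of $A(\Omega)$. Put
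\[
\mathcal X_0=\{W\in C_c^\infty(\Omega;\mathcal L):\ \Div W=0,\ A+W\in V\text{ on }\Omega\}
\]
and let $\mathcal X$ be its closure in the weak topology of $\mathcal H=L^2(\Omega,e^{-|X|}{\rm d}X)$. This is a compact metrizable space. Its elements, extended by zero, are bounded and divergence-free in $\R^3$. The identity map from $\mathcal X$ to $\mathcal H$ with the norm topology is a pointwise limit of finite-rank projections. Hence its points of continuity are dense in $\mathcal X$.

Let $W$ be such a point. We claim that $A+W\in K$ a.e.\ in $\Omega$. Choose $W_j\in\mathcal X_0$ converging to $W$ weakly, and hence strongly. If the claim fails, there are a bounded open set $\Omega'\subset\Omega$ and a point $A_0\in(P_1\cup P_2)\setminus K$ in the essential range of $A+W$ on $\Omega'$. After passing to a subsequence we find $i$, $O$, $B$ as in \eqref{eq:pert} and $c>0$ such that the open sets
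\[
\Omega_j'=\{X\in\Omega':\ A+W_j\in O\cap\inter P_i\}
\]
have measure larger than $c$. Take $\psi_j\in C_c^\infty(\Omega_j';[0,1])$ with $\int\psi_j^2\ge c$, and let $B_{j,N}$ be given by Lemma \ref{l:wave}. By \eqref{eq:pert} and compactness of the support, $W_j+B_{j,N}\in\mathcal X_0$ for large $N$. As $N\to\infty$, $B_{j,N}$ tends weakly to zero, while its norm stays above a positive constant independent of $j$. A diagonal sequence converges to $W$ weakly but not strongly. This contradiction proves the claim.

There are infinitely many points of continuity. Otherwise $\mathcal X$ would be finite and $W=0$ would be one of them, although $\cU\cap K=\emptyset$.

Adding to $A$ one such $W$ for each mixing zone gives a field $A[U]$ with the same divergence as $A$. In a zone of type II the entropy remains equal to the constant $\sigma$. So in the strongly admissible case $\Div(Z(s)\vJ)$ is unchanged as well.
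\end{proof}

\section{Gluing of subsolutions}\label{s:glue}

For $t>0$ we write $\xi=\vx/t$, $r=|\xi|$ and $\om=\vx/|\vx|$.

\begin{definition}
A subsolution on $(0,\infty)\times\R^2$ is planar if it is a piecewise continuous function of $\xi_2$, is constant near $\xi_2=-\infty$ and near $\xi_2=+\infty$, and has at least one mixing zone, each mixing zone being given by an interval of values of $\xi_2$.
\end{definition}

\begin{propo}\label{p:glue}
Let $\ov A$ be a planar subsolution, let $\wh A$ be a subsolution on $(0,t_*)\times\R^2$ with $t_*\le\infty$, and let $L>0$. Assume one of the following.
\begin{itemize}
\item[(I)] Both are admissible and $\ov A$ has a mixing zone of type I.
\item[(II)] Both are strongly admissible and $\wh s\ge\sigma_-$, where $\sigma_-$ is the value of $\ov s$ near $\xi_2=-\infty$.
\end{itemize}
Then there are $L'>L$ and an admissible, resp.\ strongly admissible, subsolution $A$ on $(0,t_*)\times\R^2$ with a non-empty mixing zone such that
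\[
A=\wh A\ \text{ in }\Gamma_L,\qquad A=\ov A\ \text{ for }|x_2|>L't .
\]
In case (II) its entropy takes only values of $\wh s$, values of $\ov s$, and the value $\sigma_+:=\sup\ov s$. If $\ov A$ is constant, the statement also holds with all entropy inequalities and the inequality $\wh s\ge\sigma_-$ reversed.
\end{propo}

The proof occupies Sections \ref{ss:scale}--\ref{ss:ent}. Let $\Omega_0$ be a mixing zone of $\ov A$, of type I in case (I). Let the densities of $\wh A$ and $\ov A$ lie in $[\vr_*,\vr^*]\subset\R^+$.

\subsection{Reduction to small velocities}\label{ss:scale}

The Euler system is invariant under $U\mapsto(\vr,\ep\vv,\ep^2p)(t,\vx/\ep)$. The corresponding map on fields sends $(\vr,\vm,\M,E,\vq)$ to $(\vr,\ep\vm,\ep^2\M,\ep^2E,\ep^3\vq)$ and $\vS$ to $(S,\ep\vh)+2c_v\log\ep\,(\vr,\ep\vm)$, all evaluated at $(t,\vx/\ep)$. It preserves the notions of Definitions \ref{d:relaxed} and \ref{d:sub}, and it maps $\Gamma_{1/\ep}$ to $\Gamma_1$. We apply it with a small $\ep<1/L$, to be fixed later. So we may assume that $L=1$ and
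\begin{equation}\label{eq:small}
\wh\T=\wh\vr\,\id_t+O(\ep),\qquad\ov\T=\ov\vr\,\id_t+O(\ep),\qquad\wh\vE=O(\ep),
\end{equation}
with $\vr_*,\vr^*$ unchanged. Moreover $\ov A$ is constant for $\xi_2<-\frac12$, the zone $\Omega_0$ meets $\{|\xi_2|<1\}$, and in case (II) we have $P(\vr,\sigma_\pm)=O(\ep)$ for bounded $\vr$.

\subsection{Mass and momentum}\label{ss:mass}

We work in $\{r>1\}$ and use four building blocks. All parameters in this subsection depend only on $\vr_*$ and $\vr^*$.

\subsubsection*{A source flow}
The tensor
\[
\T^{(1)}=\begin{pmatrix}1&\xi^T/r^2\\ \xi/r^2&(1-\log r)\id\end{pmatrix}
\]
is divergence-free. At $r=1$ it equals $(1,\om)\otimes(1,\om)+(0,\om^\perp)\otimes(0,\om^\perp)$, so it annihilates the normal $(-1,\om)$ of $\partial\Gamma_1$. The same formula shows that $\vr_*\id_t+\T^{(1)}$ is uniformly positive definite for $1\le r\le r_1$, for some $r_1\in(1,2)$.

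\subsubsection*{A cut-off operator}
Fix a smooth $\chi_0:\R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $\delta\in(0,1)$ put $\chi=\chi_0(\delta\log r)$. Then $\chi=1$ for $r\le2$ and $\chi=0$ for $r\ge r_2:=e^{2/\delta}$. The operators $I_jf(X)=\int_0^1\lambda^{j-1}f(\lambda X)\dd\lambda$ satisfy $(j+X\cdot\nabla)I_jf=f$. For a symmetric tensor field $\Y$, bounded on $\{1<r<r_2\}$, define
\[
\mathcal C\Y=\chi\Y-X\otimes\vb-\vb\otimes X+b_*X\otimes X,\qquad\vb=(I_3\Y)\nabla\chi,\quad b_*=(I_2I_3\Y):\nabla^2\chi .
\]

\begin{lemma}\label{l:cut}
If $\Div\Y=0$ in $\{r>1\}$, then $\Div\mathcal C\Y=0$ there. For any $\Y$, the field $\mathcal C\Y-\chi\Y$ is supported in $\{2\le r\le r_2\}$, and both this field and its derivative $X\cdot\nabla$ are bounded by $C_\delta\sup_{1<r<r_2}|\Y|$. If the first row of $\Y$ is bounded by $C_0$ and its other entries by $C_0r^2$, then the density entry of $\mathcal C\Y-\chi\Y$ is bounded by $CC_0\delta$, with an absolute constant $C$.
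\end{lemma}

\begin{proof}
In the sense of distributions
\[
\Div(X\otimes\vb+\vb\otimes X-b_*X\otimes X)=(4+X\cdot\nabla)\vb+X\big(\Div\vb-(4+X\cdot\nabla)b_*\big).
\]
Since $\nabla^j\chi$ is homogeneous of degree $-j$, we have $(4+X\cdot\nabla)\vb=\Y\nabla\chi$ and $(4+X\cdot\nabla)b_*=(I_3\Y):\nabla^2\chi$. If $\Div\Y=0$, then $\Div I_3\Y=0$ and the last expression equals $\Div\vb$. This gives the first claim.

The entries of $\mathcal C\Y-\chi\Y$ are combinations of entries of $I_3\Y$ and $I_2I_3\Y$ whose coefficients are smooth functions of $\xi$ supported in $\{2\le r\le r_2\}$. This gives the second claim. The third follows because $I_j$ averages at fixed $\xi$ and $t^{i+j}|\partial_t^i\nabla_\vx^j\chi|\le C\delta r^{-j}$ for $1\le i+j\le2$.
\end{proof}

We fix $\delta$ so small that the last bound in Lemma \ref{l:cut} is at most $\vr_*/2$ for $\Y=(\vr_1-\vr_2)\id_t+\T^{(1)}$ and all functions $\vr_1,\vr_2$ with values in $[\vr_*,\vr^*]$.

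\subsubsection*{A circulation}
This block will let us surround $\Gamma_1$ by gas of entropy $\sigma_-$. Choose $r_3$ and a smooth function $\gamma\ge-1$ such that $\gamma(\xi_1)=-1$ for $|\xi_1|\ge r_3$ and the disc $\{r\le r_2\}$ lies strictly below the graph $\xi_2=\gamma(\xi_1)$. The upward mass flux through this graph is
\begin{equation}\label{eq:flux}
j_\gamma=(\vm-\vr\xi)\cdot(-\gamma',1).
\end{equation}
Choose $\phi\in C_c^\infty(\R)$ with $\phi'\ge-\vr_*/4$ everywhere and $\phi'\ge\vr_*+\vr^*|\xi_1\gamma'-\gamma|$ on $[-r_3,r_3]$. Let $\Psi_0\in C_c^\infty(\{r>r_2\})$ be a function of $\xi$ which equals $\phi(\xi_1)(\xi_2-\gamma(\xi_1))$ near the graph. Put $\Psi=t^2\Psi_0(\xi)$ and
\[
\mathbb N=\begin{pmatrix}0&-\partial_{x_2}\Psi\\-\partial_{x_2}\Psi&2\partial_{x_1}\Psi\end{pmatrix},\qquad
\T^{(2)}=\begin{pmatrix}0&(\divx\mathbb N)^T\\ \divx\mathbb N&-\partial_t\mathbb N\end{pmatrix}.
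\]
As $\divx\divx\mathbb N=0$, the tensor $\T^{(2)}$ is divergence-free. It is a smooth compactly supported function of $\xi$, its density vanishes, and on the graph its momentum is $(0,\phi')$.

\subsubsection*{A blast wave with a hole}
For $\kappa>0$ and $R>4r_2$ let
\[
\Phi=\kappa\big[8(Rt-|\vx|)_+^2-6(Rt-2|\vx|)_+^2+(Rt-4|\vx|)_+^2\big].
\]
This function is $C^{1,1}$, vanishes for $r\ge R$, and equals $3\kappa R^2t^2$ for $r\le R/4$. Let $\zeta$ be smooth and non-decreasing, with $\zeta=0$ for $r\le1$ and $\zeta=1$ for $r\ge r_1$. The matrix
\begin{equation}\label{eq:hole}
\mathbb H=\zeta(r)\,\om\otimes\om+(r\zeta(r))'\,\om^\perp\otimes\om^\perp\ \ge0
\end{equation}
satisfies $\divx\mathbb H=0$ and equals $\id$ for $r\ge r_1$. Hence
\[
\T^{(3)}=\begin{pmatrix}\Delta_\vx\Phi&-\partial_t\nabla_\vx\Phi^T\\-\partial_t\nabla_\vx\Phi&\partial_t^2\Phi\ \mathbb H\end{pmatrix}
\]
is divergence-free for $t>0$, depends only on $\xi$, and vanishes outside the closure of
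\[
\Sigma=\{1<r<R\}.
\]
For $r<R/4$ it equals $6\kappa R^2\diag(0,\mathbb H)$. For $R/4<r<R$ its stress is at least $4\kappa R^2\id$, its density is $O(\kappa)$, and its momentum is $\xi$ times a scalar of size $O(\kappa)$, with absolute constants.

\subsubsection*{The interpolation}
For tensor fields $\T_1,\T_2$ on $\{r>1\}$ we put
\[
\mathcal I(\T_1,\T_2)=\T_2+\mathcal C\big(\T_1+\T^{(1)}-\T_2\big)+\T^{(2)}+\T^{(3)}.
\]
This map is affine and Lipschitz in the supremum norm. Its value is $\T_1+\T^{(1)}+\T^{(3)}$ for $r<2$ and $\T_2$ for $r>R$.

\begin{lemma}\label{l:model}
There are $\kappa$, $R$ and $c_0\in(0,1)$ such that, for all functions $\vr_1,\vr_2$ with values in $[\vr_*,\vr^*]$, the tensor $\T^0=\mathcal I(\vr_1\id_t,\vr_2\id_t)$ has its eigenvalues in $[2c_0,c_0^{-1}]$ on $\Sigma$ and satisfies $j_\gamma\ge\vr_*/2$ on the graph of $\gamma$.
\end{lemma}

\begin{proof}
We take $R$ so large that $\{r<R/4\}$ contains the support of $\Psi_0$ and the part of the graph over $[-r_3,r_3]$. On the graph, $\vr_2\id_t+\T^{(2)}$ contributes $\vr_2(\xi_1\gamma'-\gamma)+\phi'\ge\frac34\vr_*$ to \eqref{eq:flux}. The tensor $\T^{(3)}$ contributes only where $\xi_2=-1$ and $\gamma'=0$, and its contribution is $O(\kappa)$. For $R/4<r<R$ the tensor $\T^0=\vr_2\id_t+\T^{(3)}$ has, for small $\kappa$, density at least $\vr_*/2$ and
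\[
\M-\vm\otimes\vm/\vr\ge(4\kappa-C\kappa^2/\vr_*)R^2\,\id .
\]
So a small $\kappa$, independent of $R$, gives the bound on $j_\gamma$ and positivity in this region.

For $1<r\le r_1$ we have $\T^0\ge\vr_*\id_t+\T^{(1)}$, which is uniformly positive. For $r_1<r<R/4$, the tensor $\T^0-6\kappa R^2\id_\vx$ is bounded independently of $R$. By the choice of $\delta$ its density is at least $\chi(\vr_1+1)+(1-\chi)\vr_2-\vr_*/2\ge\vr_*/2$. Hence $\T^0$ is uniformly positive there if $R$ is large. The upper bound is clear.
\end{proof}

We can now name the relaxed sets to be used in $\Sigma$. In case (I) we take type I with $p=c_0/2$, and we write $\ell\equiv c_0/2$. In case (II) we take type II with $\vr_a=c_0/2$, $\vr_b=3/c_0$ and
\[
\sigma=\sigma_+\ \text{ in }H:=\Sigma\cap\{\xi_2>\gamma(\xi_1)\},\qquad\sigma=\sigma_-\ \text{ in }\Sigma\setminus H .
\]
For small $\ep$ both values of $p_b$ are below $c_0/2$. Let $a$ be the slope of $\ell$ in $\Sigma\setminus H$. In both cases $a=O(\ep)$.

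\subsection{Extension across the inner cone}\label{ss:kin}

The field $\wh A$ is only measurable, whereas Theorem \ref{t:ci} needs continuity. We therefore keep only its normal trace and extend the trace by free transport. Averaging over velocities gives a kernel supported in a cone, similar to the conic solution operators of Mao and Tao \cite{MT}.

Let ${\rm d}\mu=t\dd\om\dd t$ on $\partial\Gamma_1$. Let $\vc F=(F_0,\vc F')$ be a bounded field on $(0,t_*)\times\R^2$ whose divergence is a measure of one sign. Multiply $\vc F$ by cut-off functions of $r$ which increase to $\one_{\Gamma_1}$. Since ${\rm d}X=t^2r\dd r\dd\om\dd t$, we obtain in the limit
\begin{equation}\label{eq:trace}
\Div(\one_{\Gamma_1}\vc F)=\one_{\Gamma_1}\Div\vc F+g\,\mu .
\end{equation}
Here the \emph{trace} $g$ is a weak-$*$ limit of averages of $rF_0-\vc F'\cdot\om$ over $r$ close to $1$. Let $g_0,g_1,g_2$ be the traces of the rows of $\wh\T$, and let $g_3$ be the trace of $\wh\vE-(c_v-1)a\wh\vJ$. For $t\ge t_*$ put $(g_0,\dots,g_3)=(\vr_*,0,0,0)$. By \eqref{eq:small},
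\begin{equation}\label{eq:g}
\operatorname{dist}(g_0,[\vr_*,\vr^*])+|g_1|+|g_2|+|g_3|=O(\ep).
\end{equation}

If $r(X)>1$ and $|\vu|\le\frac12$, the ray from $X$ in the direction $(1,\vu)$ meets $\partial\Gamma_1$ at exactly one point $Y=Y(X,\vu)$, and it does so transversally. For a bounded Borel function $g$ on $\partial\Gamma_1$ put
\[
f[g](X,\vu)=\frac{g(Y)}{1-\vu\cdot\om(Y)},
\]
and put $f[g]=0$ in $\Gamma_1$. In $\{r>1\}$ this function is constant in the direction $(1,\vu)$, and the constant field $(1,\vu)$ has trace $1-\vu\cdot\om$. Therefore
\begin{equation}\label{eq:beam}
\Div\big(f[g](\cdot,\vu)\,(1,\vu)\big)=-g\,\mu .
\end{equation}
If $\psi$ is continuous and supported in $\{|\vu|<\frac12\}$, the substitution $\vu\mapsto Y=(t',\vx')$ gives
\begin{equation}\label{eq:kernel}
\int\psi(\vu)f[g](X,\vu)\dd\vu=\int_{\partial\Gamma_1\cap\{t'>t\}}\psi\Big(\frac{\vx'-\vx}{t'-t}\Big)\frac{g(Y)}{(t'-t)^2}\dd\mu(Y).
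\end{equation}
The left side shows that this function of $X$ is bounded. The right side shows that it is continuous in $\{r>1\}$.

Let $(m_0,\dots,m_3)=(1,u_1,u_2,\frac12|\vu|^2)$. Fix $\psi_1,\psi_2,\psi_3\in C_c(\{|\vu|<\frac12\})$ with $\int\psi_im_j=\delta_{ij}$ for $0\le j\le3$. Let $\psi^\ep$ be a continuous probability density supported in $\{|\vu|\le\ep\}$. Then $\psi_0=\psi^\ep-\sum_{i=1}^3(\int\psi^\ep m_i)\psi_i$ satisfies $\int\psi_0m_j=\delta_{0j}$ and $\psi_0=\psi^\ep+O(\ep)$. With $f=\sum_{i=0}^3\psi_if[g_i]$ we define
\[
\T^\ext=\int f\,(1,\vu)\otimes(1,\vu)\dd\vu,\qquad\vE^\ext=\int f\,\frac{|\vu|^2}2\,(1,\vu)\dd\vu+(c_v-1)a\,\vJ^\ext .
\]
These fields are bounded, and continuous in $\{r>1\}$. By \eqref{eq:trace} and \eqref{eq:beam}, the fields $\one_{\Gamma_1}\wh\T+\T^\ext$ and $\one_{\Gamma_1}\wh\vE+\vE^\ext$ are divergence-free. Moreover
\begin{equation}\label{eq:Eext}
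E^\ext=k(\T^\ext)+(c_v-1)a\vr^\ext .
\end{equation}
By \eqref{eq:g}, in $\{r>1\}$ we have $\T^\ext=\vr_1\id_t+O(\ep)$ with a function $\vr_1$ taking values in $[\vr_*,\vr^*]$. We set
\[
\T=\wh\T\ \text{ in }\Gamma_1,\qquad\T=\mathcal I(\T^\ext,\ov\T)\ \text{ in }\{r>1\}.
\]
Then $\Div\T=0$, by Lemma \ref{l:cut} and because $\T^{(1)}$ and $\T^{(3)}$ have no flux through $\partial\Gamma_1$. By Lemma \ref{l:model} we can now fix $\ep$ so small that
\begin{equation}\label{eq:pos}
\text{the eigenvalues of $\T$ lie in $[c_0,2/c_0]$ on $\Sigma$,}\qquad j_\gamma>0,\qquad|\wh\vm|,\,|\ov\vm|\le\vr_*/2 .
\end{equation}
In $\Sigma$, the tensor $\T$ is continuous away from the cones $r=R/4$, $r=R/2$ and the finitely many planes on which $\ov A$ jumps.

\subsection{Energy}\label{ss:en}

The next lemma lets us draw energy along the mixing zone $\Omega_0$.

\begin{lemma}\label{l:export}
Let $F$ be bounded and vanish outside $\Sigma$, and let $t\mapsto F(t,t\xi)$ be continuous for a.e.\ $\xi$. Then there is a bounded continuous field $\vc z$ with $\divx\vc z=F/t$ which vanishes outside $\Sigma\cup(\Omega_0\cap\{\xi_1>1,\ |\xi_2|<1\})$.
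\end{lemma}

\begin{proof}
Let $\beta(\xi)$ be smooth with integral one and with compact support in the section of $\Sigma\cap\Omega_0\cap\{\xi_1>1,|\xi_2|<1\}$. Put $F_t(\xi)=F(t,t\xi)$ and $\alpha(t)=\int F_t\dd\xi$. The map $t\mapsto F_t$ is bounded and continuous into $L^4$. On the annulus $\{1<|\xi|<R\}$ the divergence has a bounded linear right inverse $\mathcal B$ from mean-zero $L^4$ functions to $W_0^{1,4}$, namely Bogovski\u\i's operator \cite[Section III.3]{Galdi}. Since $W_0^{1,4}$ embeds into the continuous functions, we may take
\[
\vc z(t,t\xi)=\mathcal B\big(F_t-\alpha(t)\beta\big)(\xi)+\alpha(t)\Big(\int_{-\infty}^{\xi_1}\beta(\lambda,\xi_2)\dd\lambda,\ 0\Big).\qedhere
\]
\end{proof}

Let $w=0$ outside $\Sigma$, and in $\Sigma$ let
\[
w=k(\T)+(c_v-1)\ell(\vr)-\chi E^\ext-(1-\chi)\ov E .
\]
Recall that $\chi=0$ in $H$. By \eqref{eq:Eext} the contribution of $\chi\T^\ext$ to $w$ cancels. What remains consists of functions of $\xi$ and of the correction term in Lemma \ref{l:cut}, with coefficients depending on $\xi$ only. Thus $w$ and $X\cdot\nabla w$ are bounded, and continuous along almost every ray. Define $\vE^0=\wh\vE$ in $\Gamma_1$ and
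\[
\vE^0=\chi\vE^\ext+(1-\chi)\ov\vE+w\,(1,\xi)\quad\text{in }\{r>1\}.
\]
The vector $(1,\xi)=X/t$ is tangent to all surfaces across which $w$ jumps. Hence
\[
\Div\vE^0=\nabla\chi\cdot(\vE^\ext-\ov\vE)+\frac{2w+X\cdot\nabla w}t=\frac Ft,
\]
with $F$ as in Lemma \ref{l:export}. The field $\vE=\vE^0-(0,\vc z)$ is divergence-free and satisfies $E=k(\T)+(c_v-1)\ell(\vr)$ in $\Sigma$.

\subsection{Admissibility inequalities}\label{ss:ent}

\emph{Case (I).} Let $g_4$ be the trace of $\wh\vS$, extended by zero for $t\ge t_*$, and put $\vS^\ext=\int\psi_0f[g_4]\,(1,\vu)\dd\vu$. Define $\vS^0=\wh\vS$ in $\Gamma_1$ and
\[
\vS^0=\chi\vS^\ext+(1-\chi)\ov\vS-N\one_\Sigma\,(1,\xi)\quad\text{in }\{r>1\},
\]
where $N$ is so large that $S^0\le\vr\,s(\vr,c_0/2)-1$ in $\Sigma$. Lemma \ref{l:export} with $F=t\nabla\chi\cdot(\vS^\ext-\ov\vS)-2N\one_\Sigma$ yields a field $\vS=\vS^0-(0,\vc z)$ with
\begin{equation}\label{eq:entI}
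\Div\vS=\one_{\Gamma_1}\Div\wh\vS+(1-\chi)\Div\ov\vS\ge0 .
\end{equation}

\emph{Case (II).} Let $s$ equal $\wh s$ in $\Gamma_1$, $\sigma_-$ in $\Sigma\setminus H$, $\sigma_+$ in $H$ and $\ov s$ in $\{r>R\}$. Put $\vS=s\vJ$. Since $\Div\vJ=0$, we may normalize $Z(\sigma_-)=0$. Then
\begin{equation}\label{eq:entII}
Z(s)\vJ=\one_{\Gamma_1}Z(\wh s)\wh\vJ+\Big[\one_HZ(\sigma_+)\vJ+\one_{\{r>R\}}Z(\ov s)\ov\vJ\Big].
\end{equation}
The first term has non-negative divergence by \eqref{eq:trace}, because $Z(\wh s)\ge0$ and $r\wh\vr-\wh\vm\cdot\om>0$ near $r=1$. The bracket is piecewise continuous and has non-negative divergence in $H$ and in $\{r>R\}$. It remains to check that the entropy does not decrease in the direction of the mass flux across the boundaries of these sets. By \eqref{eq:pos} the mass crosses the graph of $\gamma$ into $H$, passing from $\sigma_-$ to $\sigma_+$, and it crosses the cone $r=R$ inwards. On this cone the entropy changes from $\ov s$ to $\sigma_+\ge\ov s$ if $\xi_2>-1$, and it equals $\sigma_-$ on both sides if $\xi_2<-1$. So $\Div(Z(s)\vJ)\ge0$.

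If $\ov A$ is constant, the second term in \eqref{eq:entI} and the bracket in \eqref{eq:entII} vanish. The same formulas then give the version with reversed inequalities.

Finally we list the mixing zones of $A=(\T,\vE,\vS)$. In $\Gamma_1$ they are those of $\wh A$. In $\{r>R\}$ they are those of $\ov A$: there only the unrestricted fluxes in $\Omega_0$ were changed, by bounded continuous functions. The remaining zones are $H$ and $\Sigma\setminus\ov H$, with the finitely many surfaces of discontinuity removed. By \eqref{eq:pos}, on these two zones $A$ takes values in compact subsets of the relaxed sets chosen after Lemma \ref{l:model}. Proposition \ref{p:glue} is proved.

\subsection{Extension from a cylinder}

\begin{lemma}\label{l:cyl}
Let $\wh U$ be an admissible weak solution on $I\times D$, where $D$ is a disc. Then $A[\wh U]$ extends to an admissible subsolution on $I\times\R^2$.
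\end{lemma}

\begin{proof}
We may assume that $D$ is the unit disc. As in \eqref{eq:trace}, there are bounded functions $g_0,\dots,g_4$ on $I\times\partial D$ which represent the outward fluxes of mass, normal momentum, tangential momentum, energy and entropy. The function $g_1$ is a weak limit of averages of $\wh\vr(\wh\vv\cdot\om)^2+\wh p$, so $g_1\ge2p$ for a constant $p>0$. For $t\notin I$ put $g=(0,2p,0,0,0)$.

For $0\le\psi\in C_c(\{u_1\ne0\})$ let $z(\psi)=\int u_1(1,u_1,u_2,\frac12|\vu|^2)\psi\dd\vu$. These vectors form a convex cone in $\R^4$. If $u_1(\alpha_0+\alpha_1u_1+\alpha_2u_2+\alpha_3|\vu|^2)\ge0$ for all $\vu$, then $\alpha_0=\alpha_2=\alpha_3=0$ and $\alpha_1\ge0$. Hence the interior of the cone consists of all vectors with positive second entry. Fix such a function $\psi_1\not\equiv0$ supported in $\{u_1>0\}$ and a small constant $c_1>0$. By fact (b) in the proof of Lemma \ref{l:poly}, there are finitely many further functions $\psi_i$ and bounded Borel functions $c_i\ge0$ on $\R\times\partial D$ with
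\[
(g_0,g_1-p,g_2,g_3)=\sum_{i\ge1}c_i\,z(\psi_i).
\]
On $\R\times\partial D$ put $f=\sum_ic_i\psi_i(\vu\cdot\om,\vu\cdot\om^\perp)$. For $|\vx|>1$ let $f(X,\vu)=f(Y,\vu)$, where $Y$ is the point nearest to $X$ at which the line $X+\R(1,\vu)$ meets $\R\times\partial D$. Let $f=0$ if there is no such point. Define $\tilde f$ in the same way from the boundary values $g_4\psi_1(\vu\cdot\om,\vu\cdot\om^\perp)/\int u_1\psi_1$.

On the supports of the $\psi_i$ the intersections are transversal. So, as in \eqref{eq:kernel}, the moments of $f$ and $\tilde f$ are bounded and continuous for $|\vx|>1$. For small $\delta$ and $1<|\vx|<1+\delta$, the term $c_1\psi_1$ bounds $f(X,\cdot)$ from below on a disc of velocities of fixed radius. Hence $\int f\,(1,\vu)\otimes(1,\vu)\dd\vu$ is uniformly positive there.

Let $\mathbb H$ be given by \eqref{eq:hole} with $|\vx|$ in place of $r$ and $1+\delta$ in place of $r_1$. For $|\vx|>1$ put
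\begin{gather*}
\T=\int f\,(1,\vu)\otimes(1,\vu)\dd\vu+p\,\id_\vx+\diag(1,\mathbb H),\\
\vE=\Big(k(\T)+(c_v-1)p,\ \int f\,\frac{|\vu|^2}2\vu\dd\vu\Big),\qquad\vS=\int\tilde f\,(1,\vu)\dd\vu-(N,0,0).
\end{gather*}
These fields are divergence-free, and their fluxes through $I\times\partial D$ are $g_0,\dots,g_4$. For large $N$ they take values in a compact subset of the relaxed set of type I with pressure $p$.
\end{proof}

\section{Subsolutions with Riemann data}\label{s:planar}

\begin{propo}\label{p:planar}
Let $c_v>0$ and $U_-\ne U_+$. There is an admissible planar subsolution which has a mixing zone of type I and equals $A[U_\pm]$ near $\xi_2=\pm\infty$. For data as in Theorem \ref{t:B} there is also a strongly admissible planar subsolution with these end states.
\end{propo}

\subsection{Shocks and vortex sheets}

As in \cite{AKKMM} we perturb the 1D Riemann solution by constant states with an additional stress. A \emph{turbulent state} consists of $(\vr,\vv,p)$ and a symmetric matrix $\Pi>p\,\id$. With it we associate
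\[
\T=\vr(1,\vv)\otimes(1,\vv)+\diag(0,\Pi),\qquad E=k(\T)+(c_v-1)p,\qquad\vq=E\vv+\Pi\vv .
\]
Put $e=\tau\big(\frac12\tr\Pi+(c_v-1)p\big)$. Ordinary states correspond to $\Pi=p\,\id$. The Rankine--Hugoniot conditions at $\xi_2=y$ require continuity of
\begin{equation}\label{eq:RH}
j=\vr(v_2-y),\qquad jv_1+\Pi_{12},\qquad jv_2+\Pi_{22},\qquad j\big(\tfrac12|\vv|^2+e\big)+(\Pi\vv)_2 .
\end{equation}

\subsubsection*{A shock}
By reflection assume that there is a 1-shock, so that $p_M>p_-$. Behind it we place a turbulent state with $\Pi=\pi\id$, $p=\pi-\delta$ and $v_1=v_{-,1}$. For $\pi$ near $p_M$ and small $\delta>0$, the conditions \eqref{eq:RH} hold with
\[
\tau=\tau_-\frac{\pi+(2c_v+1)p_-}{(2c_v+1)\pi+p_-+2(1-c_v)\delta},\qquad j=\sqrt{\frac{\pi-p_-}{\tau_--\tau}},\qquad v_2=v_{-,2}-j(\tau_--\tau).
\]
For $\delta=0$ we have $v_2=v_l(\pi)$. By Proposition \ref{p:1D} and the intermediate value theorem, the equation $v_2=v_r(\pi)$ has a solution $\pi$ which tends to $p_M$ as $\delta\to0$. A contact discontinuity and the classical 3-wave with pressure $\pi$ then lead to $U_+$. For small $\delta$ the speeds are ordered and $s(\vr,p)>s_-$ in the turbulent state.

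\subsubsection*{A vortex sheet}
By Galilean invariance let $v_{\pm,1}=\pm u\ne0$. For small $j,\kappa>0$ determine $\pi$ near $p_M$ by $v_r(\pi)-v_l(\pi)=2j\kappa$. Pass to the frame in which $v_r(\pi)=-v_l(\pi)=j\kappa$. Between the classical 1-wave and 3-wave with pressure $\pi$ we insert two turbulent states, indexed by $i=l,r$, on
\[
-j(\tau_l+\kappa)<\xi_2<0\qquad\text{and}\qquad0<\xi_2<j(\tau_r+\kappa),
\]
where $\tau_i=\tau_i(\pi)$. They are given by
\[
\vv=0,\quad\tau=\tau_i+\kappa,\quad\Pi_{12}=-ju,\quad\Pi_{22}=\pi-j^2\kappa,\quad e=\tfrac12u^2+\tfrac12j^2\kappa^2+c_v\pi\tau_i-\pi\kappa .
\]
Then \eqref{eq:RH} holds on the three interfaces, with mass fluxes $j$, $0$ and $-j$. Choose the pressures $p_i$, independently of $j$, such that
\[
p_M\Big(\frac{\tau_i(p_M)}{\tau_i(p_M)+\kappa}\Big)^{1+1/c_v}<p_i<p_M .
\]
The value of $e$ now determines $\Pi_{11}$. As $j\to0$ and then $\kappa\to0$, it tends to $p_M+u^2/\tau_i(p_M)>p_M$. We fix a small $\kappa$ and then a small $j$. Then $\Pi>p_i\id$ and the speeds are ordered. By the lower bound on $p_i$, the entropy increases strictly when the gas enters either layer.

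\subsubsection*{Choice of the relaxed sets}
In each turbulent state just constructed put $\vr_a=\vr-\delta'$ and $\vr_b=\vr+\delta'$. Define $\sigma$ by $P(\vr_a,\sigma)+P(\vr_b,\sigma)=2p$, and let $\vS=\sigma\vJ$. Then $\ell(\vr)=p$, and $\sigma\to s(\vr,p)$, $p_b\to p$ as $\delta'\to0$. For small $\delta'$ the state therefore lies in a relaxed set of type II, and the entropy still increases when the gas enters it. All other waves are classical or carry no mass flux. So we have a strongly admissible planar subsolution.

Since $P(\cdot,\sigma)$ is strictly convex, $\sigma<s(\vr,p)$. Hence the same turbulent states also lie in relaxed sets of type I. This proves both assertions of Proposition \ref{p:planar} for the data of Theorem \ref{t:B}.

\subsection{The remaining data}

Let $A^{\rm R}(y)$, $y=\xi_2$, be the field of the 1D Riemann solution, set to zero in the vacuum. Let $I$ be a bounded interval containing all waves in its interior. We claim that it suffices to find bounded piecewise continuous functions $\T(y)$ and $p(y)$ with these properties: $\Div\T=0$; $\T=\T^{\rm R}$ outside $I$; on $I$ the functions $\vr,p$ are bounded away from zero and $\T\ge p\,\id_\vx$; and
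\begin{equation}\label{eq:gain}
\int_I\big(k(\T)+(c_v-1)p-E^{\rm R}\big)\dd y\ <\ 0\ <\ \int_I\big(\vr\,s(\vr,p)-S^{\rm R}\big)\dd y .
\end{equation}
Indeed, replace $p$ by a step function lying between $p-2\delta$ and $p-\delta$, with $\delta$ so small that \eqref{eq:gain} persists. Add a positive constant to $\M_{11}$ on $I$, which does not affect $\Div\T$, so that $E:=k(\T)+(c_v-1)p$ has the same integral over $I$ as $E^{\rm R}$. Subtract a positive constant from $\vr\,s(\vr,p)$ to obtain a function $S$ with the same integral over $I$ as $S^{\rm R}$. For any $z(y)$ supported in $\ov I$ with mean zero, the field
\[
\Big(z,\ 0,\ yz-\int_{-\infty}^yz\Big)
\]
is divergence-free and supported in $\ov I$. Add it to $\vE^{\rm R}$ with $z=\one_I(E-E^{\rm R})$, and to $\vS^{\rm R}$ with $z=\one_I(S-S^{\rm R})$. The result is an admissible planar subsolution in which $I$ is divided into mixing zones of type I.

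To achieve \eqref{eq:gain}, take $\varphi\in C_c^\infty(I)$ and perturb $(\vr,m_2,\M_{22})$ by
\begin{equation}\label{eq:pot}
\ep\,(\partial_{x_2}^2,\,-\partial_t\partial_{x_2},\,\partial_t^2)\big(t^2\varphi(y)\big)=\ep\,\big(\varphi'',\ y\varphi''-\varphi',\ y^2\varphi''-2y\varphi'+2\varphi\big).
\end{equation}
The three entries have integrals $0$, $0$ and $6\ep\int\varphi$. Suppose that $\varphi$ is supported in a constant state of temperature $\vartheta$. Keeping $v_1$ and setting $p=\M_{22}-m_2^2/\vr$, we obtain states which conserve mass and momentum. Linearization shows that the two integrals in \eqref{eq:gain} change by
\begin{equation}\label{eq:heat}
6c_v\ep\int\varphi+O(\ep^2)\qquad\text{and}\qquad\frac{6c_v\ep}\vartheta\int\varphi+O(\ep^2).
\end{equation}

\subsubsection*{No vacuum}
In the absence of shocks and vortex sheets there is a rarefaction wave or a jump of the density at constant pressure. So two of the constant states have temperatures $\vartheta_1<\vartheta_2$. Perturb them with $\int\varphi_1=1$ and $-\vartheta_2/\vartheta_1<\int\varphi_2<-1$. By \eqref{eq:heat}, the inequalities \eqref{eq:gain} hold for small $\ep>0$.

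\subsubsection*{Vacuum}
Let $I_0$ be a compact interval in the interior of $I$ which contains all waves, and let $\varphi=\frac12(1+y^2)$ on $I_0$. Add \eqref{eq:pot} to $\T^{\rm R}$, and add $\ep\one_{I_0}$ to $\M_{11}$. On $I_0$ this gives $\T=\T^{\rm R}+\ep(\id_t+\id_\vx)$, and there we take $p=p^{\rm R}+\ep$. On the rest of $\operatorname{supp}\varphi$ we take $p=p^{\rm R}-C\ep$, with $C$ so large that $\T\ge p\,\id_\vx$.

The first integral in \eqref{eq:gain} is then $O(\ep)$. We make it negative by a perturbation as in \eqref{eq:heat}, supported in $I\setminus\operatorname{supp}\varphi$. The set $I\setminus I_0$ contributes $O(\ep)$ to the second integral.

The function $(\vr,p)\mapsto\vr\,s(\vr,p)$ is concave. Hence on $I_0$ the quotient $\ep^{-1}(\vr\,s(\vr,p)-S^{\rm R})$ increases as $\ep\downarrow0$. Its limit is $+\infty$ in the vacuum and $s^{\rm R}-c_v-1+c_v/\vartheta^{\rm R}$ elsewhere. By Proposition \ref{p:1D}, $1/\vartheta^{\rm R}$ is not integrable. Monotone convergence shows that the second integral in \eqref{eq:gain} is positive for small $\ep$. Proposition \ref{p:planar} is proved.

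\section{Proof of Theorems \ref{t:A} and \ref{t:B}}\label{s:proof}

We prove Theorem \ref{t:A} and the implication (i)$\Rightarrow$(iii) of Theorem \ref{t:B} together, using case (I), resp.\ case (II), of Proposition \ref{p:glue}. After a reflection in $x_2$ we may assume $s_-\le s_+$.

\subsection{Extension to all times}

We regard $A[\wh U]$ as a subsolution on $(t_0,t_1)\times\R^2$, after applying Lemma \ref{l:cyl} if $D$ is a disc. Let $A_1$ be a constant in a relaxed set of type I, resp.\ of type II with $\sigma=s_-$. Apply Proposition \ref{p:glue} with $\ov A=A_1$ and with the origin of time moved to $t_0$. The resulting subsolution agrees with $A[\wh U]$ for $|\vx|<L(t-t_0)$. It is bounded and tends to $A_1$ in $L^1_{\rm loc}(\R^2)$ as $t\downarrow t_0$. Extended by $A_1$, it is therefore a (strongly) admissible subsolution on $(-\infty,t_1)\times\R^2$.

If $t_1<\infty$, we reverse time about $t_1$ and change the signs of $\vm,\vq,\vh$. This preserves subsolutions and reverses the entropy inequalities. We apply the reversed version of Proposition \ref{p:glue} with a constant $\ov A=A_2$ of type I, resp.\ of type II with $\sigma$ above the entropy of the subsolution. Then we reverse time again and extend by the constant for $t\ge t_1$.

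In all cases we obtain a (strongly) admissible subsolution $\wh A$ on $\R\times\R^2$ which equals $A[\wh U]$ in $G_L\cap((t_0,t_1)\times D)$, with $D=\R^2$ in Theorem \ref{t:B}. In the strongly admissible case $\wh s\ge s_-$.

\subsection{Insertion into the Riemann problem}

Apply Proposition \ref{p:glue} once more, with $t_*=\infty$, to $\wh A$ and the planar subsolution of Proposition \ref{p:planar}. Since $G_L\subset\Gamma_L$, Theorem \ref{t:ci} gives infinitely many (strongly) admissible weak solutions on $(0,\infty)\times\R^2$ which agree with $\wh U$ on the required set. They are bounded and equal $U_\pm$ for $\pm x_2>L't$. Hence they converge to the data \eqref{eq:Riemann} in $L^1_{\rm loc}$ as $t\downarrow0$, and the equations and entropy inequalities hold with the initial terms. This proves Theorem \ref{t:A} and (i)$\Rightarrow$(iii).

\subsection{The minimum entropy principle}

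The implication (iii)$\Rightarrow$(ii) is trivial. For (ii)$\Rightarrow$(i) we recall the argument of \cite{Tad}. Let $U$ be a strongly admissible solution of the Riemann problem and take $Z(s)=-(s_--s)_+^2$. The function $\eta=-\vr Z(s)\ge0$ satisfies $\partial_t\eta+\divx(\eta\vv)\le0$ with zero initial value. Testing with $e^{-|\vx|-Ct}$, where $C=\sup|\vv|$, gives $\eta=0$. So $s\ge s_-$ a.e. Since the sets $G_L$ exhaust $(t_0,t_1)\times\R^2$, (i) follows. Theorem \ref{t:B} is proved.

\begin{proof}[Proof of Corollary \ref{c:reach}]
By the local existence theorem for symmetric hyperbolic systems \cite{Kato}, there is a smooth solution $\wh U$ with $\wh U(t_*,\cdot)=U_*$ and relatively compact range on some slab $(t_*-\delta,t_*+\delta)\times\R^2$, $0<\delta<t_*$. Its entropy is transported by the flow. So it is strongly admissible and satisfies (i). Apply Theorem \ref{t:B} with $L$ so large that $\{t_*\}\times\ov D\subset G_L$.
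\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} A. Abbatiello, E. Feireisl: On ``discrete'' solutions of the Euler system of gas dynamics. arXiv:2608.00126.
\bibitem{AKKMM} H. Al Baba, C. Klingenberg, O. Kreml, V. M\'acha, S. Markfelder: Non-uniqueness of admissible weak solution to the Riemann problem for the full Euler system in 2D. SIAM J. Math. Anal. 52 (2020); arXiv:1805.11354.
\bibitem{Chen} G.-Q. Chen, J. Chen: Stability of rarefaction waves and vacuum states for the multidimensional Euler equations. J. Hyperbolic Differ. Equ. 4 (2007), 105--122.
\bibitem{CDK} E. Chiodaroli, C. De Lellis, O. Kreml: Global ill-posedness of the isentropic system of gas dynamics. Comm. Pure Appl. Math. 68 (2015), 1157--1190.
\bibitem{CFKM} E. Chiodaroli, E. Feireisl, O. Kreml, S. Markfelder: Maximal entropy production principle and the Euler system of gas dynamics. arXiv:2605.26687.
\bibitem{CK} E. Chiodaroli, O. Kreml: On the energy dissipation rate of solutions to the compressible isentropic Euler system. Arch. Ration. Mech. Anal. 214 (2014), 1019--1049.
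\bibitem{Daf} C. M. Dafermos: Hyperbolic Conservation Laws in Continuum Physics. 4th ed., Springer, 2016.
\bibitem{DLSz1} C. De Lellis, L. Sz\'ekelyhidi: The Euler equations as a differential inclusion. Ann. of Math. 170 (2009), 1417--1436.
\bibitem{DLSz2} C. De Lellis, L. Sz\'ekelyhidi: On admissibility criteria for weak solutions of the Euler equations. Arch. Ration. Mech. Anal. 195 (2010), 225--260.
\bibitem{EPP} A. Enciso, J. Pe\~nafiel-Tom\'as, D. Peralta-Salas: An extension theorem for weak solutions of the 3d incompressible Euler equations and applications to singular flows. arXiv:2404.08115.
\bibitem{FKV} E. Feireisl, O. Kreml, A. Vasseur: Stability of the isentropic Riemann solutions of the full multidimensional Euler system. SIAM J. Math. Anal. 47 (2015); arXiv:1412.1903.
\bibitem{Galdi} G. P. Galdi: An Introduction to the Mathematical Theory of the Navier--Stokes Equations. 2nd ed., Springer, 2011.
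\bibitem{GK} B. Gebhard, J. J. Kolumb\'an: On bounded two-dimensional globally dissipative Euler flows. SIAM J. Math. Anal. 54 (2022).
\bibitem{Hor} K. Horimoto: Non-uniqueness of admissible weak solutions to the two-dimensional barotropic compressible Euler system with contact discontinuities. arXiv:2603.23921.
\bibitem{Isett} P. Isett: H\"older continuous Euler flows in three dimensions with compact support in time. arXiv:1211.4065.
\bibitem{Kato} T. Kato: The Cauchy problem for quasi-linear symmetric hyperbolic systems. Arch. Ration. Mech. Anal. 58 (1975), 181--205.
\bibitem{KKMM} C. Klingenberg, O. Kreml, V. M\'acha, S. Markfelder: Shocks make the Riemann problem for the full Euler system in multiple space dimensions ill-posed. Nonlinearity 33 (2020); arXiv:1912.13074.
\bibitem{KS} S. G. Krupa, L. Sz\'ekelyhidi: Contact discontinuities for 2-D isentropic Euler are unique in 1-D but wildly non-unique otherwise. Comm. Math. Phys. (2025).
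\bibitem{LXX} T. Luo, C. Xie, Z. Xin: Non-uniqueness of admissible weak solutions to compressible Euler systems with source terms. Adv. Math. 291 (2016), 542--583.
\bibitem{MT} Y. Mao, Z. Tao: Localized initial data for Einstein equations. Preprint, 2022.
\bibitem{Mar} S. Markfelder: A new convex integration approach for the compressible Euler equations and failure of the local maximal dissipation criterion. arXiv:2311.00851.
\bibitem{MK} S. Markfelder, C. Klingenberg: The Riemann problem for the multidimensional isentropic system of gas dynamics is ill-posed if it contains a shock. Arch. Ration. Mech. Anal. 227 (2018), 967--994.
\bibitem{Serre} D. Serre: Divergence-free positive symmetric tensors and fluid dynamics. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.
\bibitem{Smo} J. Smoller: Shock Waves and Reaction-Diffusion Equations. 2nd ed., Springer, 1994.
\bibitem{Tad} E. Tadmor: A minimum entropy principle in the gas dynamics equations. Appl. Numer. Math. 2 (1986), 211--219.
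\end{thebibliography}

\end{document}
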